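\documentclass[12pt,prd,aps,amssymb,amsmath,tightenlines]{revtex4}

\newcommand{\cP}{{\cal P}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cPT}{{\cal PT}}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\bl}{{\bf l}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Unbroken $\cPT$ symmetry for the Euclidean algebras E$n$ with arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Euclidean algebra E$n$ is spanned by angular momenta $J_{ab}$ and commuting
coordinates $u_a$. For $n=2$, Bender and Kalveks found numerically that
$H=J^2+igu_n$ has a region of unbroken $\cPT$ symmetry for bosons and none for
fermions, and they asked what happens for the higher algebras. We answer this
question for every $n\geq3$ and every irreducible unitary representation with
$u^2=1$. An unbroken region exists if and only if the spin is bosonic and
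nonchiral. In that case the spectrum is real for $|g|\leq\gamma_2\approx0.7344$
if $n$ is even and for $|g|\leq\gamma_3\approx1.8995$ if $n$ is odd, where
$\gamma_2$ and $\gamma_3$ are the critical couplings of the spinless E2 and E3
models. These constants are optimal in every dimension. Below them we construct
a bounded $\cC$ operator. The symmetry is always broken at large $|g|$, and for
the remaining spins it is broken at every $g\neq0$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

The Euclidean algebra E$n$ describes a quantum particle on the unit sphere in
$n$ dimensions. Its elements are the angular momenta $J_{ab}=-J_{ba}$, which
generate $so(n)$, and the coordinates $u_a$, which satisfy
\begin{equation}
[J_{ab},u_c]=i(\delta_{ac}u_b-\delta_{bc}u_a),\qquad [u_a,u_b]=0.
\end{equation}
These relations are preserved by a linear parity transformation $\cP$ and by an
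antilinear time reversal $\cT$:
\begin{equation}
\cP:\ J_{ab}\to J_{ab},\ \ u_a\to-u_a;\qquad
\cT:\ J_{ab}\to-J_{ab},\ \ u_a\to u_a,\ \ i\to-i.
\end{equation}
Their product leaves invariant the non-Hermitian Hamiltonian
\begin{equation}
H=J^2+igu_n,\qquad J^2=\sum_{a<b}J_{ab}^2,\qquad g~{\rm real}.
\label{ham}
\end{equation}
A $\cPT$-symmetric Hamiltonian may have an entirely real spectrum \cite{BB}, in
which case the symmetry is called unbroken. One then seeks an operator $\cC$
such that $\cP\cC$ defines a positive inner product that is conserved in time
\cite{BBJ}.

Bender and Kalveks \cite{BK} studied (\ref{ham}) numerically for $n=2$, where it
is a Mathieu operator. For periodic (bosonic) wave functions they found a real
spectrum up to $|g|=0.7344$, a value that corresponds to the Mathieu double point
of Ref.~\cite{MG}. For antiperiodic (fermionic) wave functions they found no
unbroken region. They posed two problems: to establish unbroken and broken
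regions for E3, E4, and so on, and to calculate $\cC$.

The spinless E3 model was subsequently treated numerically by Jones-Smith and
Kalveks \cite{JK} and by Fern\'andez and Garcia \cite{FG}, who found the critical
value $1.89945\ldots$. Dey, Fring, and Mathanaranjan \cite{DFM} studied other
Hamiltonians built from E2 and E3, and Veliev \cite{V} obtained rigorous results
for the Mathieu case. We know of no treatment of (\ref{ham}) for $n\geq3$ that
includes spin.

Spin brings a new difficulty. The general reality theorems for bounded
perturbations \cite{CGS,AMT} require that unperturbed levels of opposite parity
be separated. For even $n$ and integer spin this separation is at least $1$, and
one obtains a real spectrum for $|g|<\half$. For odd $n$ there may be no
separation at all. For example, a rank-three symmetric traceless tensor field on
$S^4$ contains the $so(5)$ multiplets $(4,1)$ and $(3,3)$. They have opposite
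parities, and both have $J^2=30$. Such a degeneracy can break $\cPT$ symmetry at
arbitrarily small coupling.

We show that these accidental degeneracies never break the symmetry of
(\ref{ham}). We determine all the representations that have an unbroken region,
find the largest range of $g$ common to them in each dimension, and construct
$\cC$ there. The main tool is a separation of variables in the Gelfand-Tsetlin
labels. The classical counterpart of (\ref{ham}) is Belyaev's integrable
$n$-dimensional Lagrange top \cite{Bel}. Separation by Lagrange interpolation in
angular-momentum variables is a known method, due to Komarov and Sklyanin
\cite{Kom,Skl} and used with Gelfand-Tsetlin variables in Ref.~\cite{GKL}. Our
contribution is the analysis of the separated equations at imaginary coupling
and the resulting classification.

Section~\ref{s2} states and proves the result. Section~\ref{s3} discusses it and
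lists the questions that remain open.

\section{$\cPT$-symmetric Hamiltonians constructed from the elements of E$n$}
\label{s2}

\subsection{Representations and main result}

Write $n=2k$ or $n=2k+1$, and set $\nu=2$ for even $n$ and $\nu=3$ for odd $n$.
We consider the irreducible unitary representations of
${\rm Spin}(n)\ltimes\mathbb R^n$ in which the $u_a$ do not vanish, and we rescale
$g$ so that $\sum_au_a^2=1$. These representations act on square-integrable
fields on the sphere. They are labeled by the {\it spin} $\sigma$, which is a
highest weight of ${\rm Spin}(n-1)$ \cite{VK}:
\begin{equation}
\sigma_1\geq\cdots\geq\sigma_{k-1}\geq0\quad(n=2k),\qquad
\sigma_1\geq\cdots\geq\sigma_{k-1}\geq|\sigma_k|\quad(n=2k+1).
\end{equation}
The spin is {\it bosonic} if its entries are integers and {\it fermionic} if
they are half odd integers. It is {\it chiral} if $n$ is odd and $\sigma_k\neq0$.
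We call $\sigma$ {\it admissible} if it is bosonic and not chiral.

Since $J^2$ has compact resolvent and $u_n$ is bounded, the spectrum of $H$ is
discrete. A half turn that reverses the $n$th axis maps $H(g)$ to
$H(-g)=H(g)^\dagger$. The spectrum is therefore even in $g$ and symmetric under
complex conjugation.

Let $g_c(n,\sigma)$ be the infimum of those $g>0$ for which $H$ has a nonreal
eigenvalue. Let $\gamma_2$ and $\gamma_3$ be the corresponding infima for
$-\nabla^2+ig\cos\theta$ acting on functions of $\cos\theta$ on $S^1$ and on
$S^2$. Their published numerical values \cite{BK,FG} are $\gamma_2\approx0.7344$
and $\gamma_3\approx1.8995$. Our proofs do not use these values.

\begin{theorem}
Let $n\geq3$.

(a) If $\sigma$ is fermionic or chiral, then $H$ has infinitely many nonreal
eigenvalues for every $g\neq0$.

(b) If $\sigma$ is admissible and has $r$ nonzero entries, then the spectrum of
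$H$ is real for
\begin{equation}
|g|\leq\max\left\{\gamma_\nu,\ (n-2r-2)/\sqrt2\right\}.
\label{range}
\end{equation}
Throughout this range, except at $|g|=\gamma_3$ when $n=3$, $H$ is similar to a
self-adjoint operator by a bounded transformation with bounded inverse, and
there is a bounded operator $\cC$ such that
\begin{equation}
\cC^2=1,\qquad[\cC,H]=0,\qquad[\cC,\cPT]=0,\qquad\cP\cC>0.
\label{cdef}
\end{equation}

(c) The constant $\gamma_\nu$ is optimal for every $n$. We have
$g_c(3,0)=\gamma_3$, and for $n\geq4$ we have $g_c(n,\sigma)\to\gamma_\nu$ as
$\sigma_{k-1}\to\infty$ through admissible spins.

(d) For every $\sigma$, $H$ has nonreal eigenvalues for all sufficiently large
$|g|$. Moreover, $\sup_\sigma g_c(n,\sigma)<\infty$ for each $n$.
\end{theorem}

We prove (b) in Secs.~\ref{zonal}--\ref{cop}, (a) in Sec.~\ref{ferm}, and (c)
and (d) in Sec.~\ref{large}.

\subsection{Matrix elements}

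Write $u=u_n$. The Hamiltonian commutes with the group ${\rm Spin}(n-1)$ that
fixes the $n$th axis, so we may fix a highest weight $\tau$ of this group, with
representation space $V_\tau$. A ${\rm Spin}(n)$ multiplet of highest weight
$\lambda$ contributes one copy of $V_\tau$ if $\lambda$ interlaces both $\sigma$
and $\tau$, and none otherwise. In the variables
\begin{equation}
l_j=\lambda_j+\frac n2-j,\qquad s_j=\sigma_j+\frac{n-1}2-j,\qquad
t_j=\tau_j+\frac{n-1}2-j,
\end{equation}
interlacing means that each $l_j\in s_1+\half+\mathbb Z$ lies in the set
\begin{equation}
I_j:\quad\max(|s_j|,|t_j|)<l_j<\min(s_{j-1},t_{j-1}),\qquad s_0=t_0=\infty.
\end{equation}
For even $n$ the last of these sets is instead
$I_k:\ |l_k|<\min(s_{k-1},t_{k-1})$. Thus the space splits into {\it blocks},
each with an orthonormal basis $e_\bl$ indexed by
$\bl=(l_1,\ldots,l_k)\in I_1\times\cdots\times I_k$.

At $g=0$ the Hamiltonian is diagonal. Up to a real constant, which we drop, $J^2$
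equals $K=\sum_jl_j^2$. The matrix of $u$ is given by the Gelfand-Tsetlin
formulas for E$n$ \cite{GT,Ch,VK}. Let ${\bf1}_j$ be the $j$th unit vector, and
let $D_j(\bl)=\prod_{m\neq j}(l_j^2-l_m^2)$, which has the sign $(-1)^{j-1}$.
With a suitable choice of phases, the only off-diagonal entries of $u$ are
\begin{equation}
\langle e_{\bl+{\bf1}_j},ue_\bl\rangle=\langle e_\bl,ue_{\bl+{\bf1}_j}\rangle
=\frac{a(l_j+\half)}{\sqrt{D_j(\bl)D_j(\bl+{\bf1}_j)}},
\label{off}
\end{equation}
where $a(x)\geq0$ and
\begin{equation}
a(x)^2=\beta(x)\prod_{m=1}^{k-1}(x^2-s_m^2)(x^2-t_m^2),\qquad
\beta(x)=\left\{\begin{array}{ll}1/4&(n~{\rm even}),\\[2mm]
\displaystyle\frac{(x^2-s_k^2)(x^2-t_k^2)}{x^2(4x^2-1)}&(n~{\rm odd}).
\end{array}\right.
\label{adef}
\end{equation}
The diagonal entries vanish for even $n$, and for odd $n$ if $s_kt_k=0$.
Otherwise, up to an overall sign fixed by the orientation, they are
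\begin{equation}
\langle e_\bl,ue_\bl\rangle=\prod_{m=1}^k\frac{s_mt_m}{l_m^2-\frac14}.
\label{diag}
\end{equation}
With $k=1$ and $I_1=\mathbb Z$, these formulas also describe bosonic E2.

Until the end of Sec.~\ref{cop} we take $\sigma$ to be admissible. Then $u$ has no
diagonal entries, and parity is represented by
$\cP=(-1)^{\lambda_1+\cdots+\lambda_k}$. For even $n$ we divide each block into
its even and odd parts under $l_k\to-l_k$, and we call these parts blocks too. In
the even part $I_k$ starts at $0$ and $\beta(\half)$ is replaced by $\half$. In
the odd part $I_k$ starts at $1$.

A pair $l,l+1\in I_j$ will be called a {\it link}. Put $l_0=\nu/2-1$, the
smallest possible label. The link $(l_0,l_0+1)$ can occur only in $I_k$, and we
call it the {\it lowest link}. On every other link $l\geq\nu/2$ and
$\beta(l+\half)\leq4/15$.

\subsection{The first critical points of E2 and E3}
\label{zonal}

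The operator that defines $\gamma_\nu$ is tridiagonal. Its diagonal entries are
$\varepsilon_m=m(m+\nu-2)$, $m\geq0$, and its off-diagonal entries are
$ig\sqrt{\beta_m}$, where
\begin{equation}
\beta_0=\frac12,\ \ \beta_m=\frac14\ \ (m\geq1)\quad{\rm if}~\nu=2;\qquad
\beta_m=\frac{(m+1)^2}{4(m+1)^2-1}\quad{\rm if}~\nu=3.
\end{equation}
For real $w$ and numbers $\varphi_m\in[0,1]$, define
\begin{equation}
R_m=\varepsilon_m-w+\frac{g^2\beta_m\varphi_m}{R_{m+1}}\quad(m\geq1),\qquad
\Phi(w)=wR_1-g^2\beta_0\varphi_0.
\label{phi}
\end{equation}
For $w<\varepsilon_m$ the continued fraction $R_m$ has nonnegative terms, it
converges, and $R_m\geq\varepsilon_m-w$. A superscript $0$ will indicate that all
$\varphi_m=1$.

\begin{lemma}
\label{L1}
We have $(\nu-1)/2\leq\gamma_\nu<\nu-1$. At $g=\gamma_\nu$ there is a point $w_*$
with $\Phi^0(w_*)\geq0$, where $0<w_*<1$ if $\nu=2$ and $0<w_*\leq3/2$ if $\nu=3$.
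\end{lemma}

{\it Proof.} Let $0<g\leq\varepsilon_1=\nu-1$. Since
$\|\psi\cos\theta\|<\|\psi\|$ for $\psi\neq0$, each eigenvalue lies at a distance
less than $g$ from some $\varepsilon_m$. For $g\leq\varepsilon_1/2$ these disks
are disjoint and each contains one eigenvalue, which is real by symmetry. This
proves the lower bound.

For $g\leq\varepsilon_1$ no eigenvalue crosses the line
${\rm Re}\,E=2\varepsilon_1$, so two eigenvalues lie in
$0\leq{\rm Re}\,E<2\varepsilon_1$. Suppose that the spectrum is real. Eliminating
the components with $m\geq2$ shows that these eigenvalues are zeros of
\begin{equation}
\Phi^0(w)=w(\varepsilon_1-w)+g^2\left(\beta_1w/R_2^0-\beta_0\right).
\end{equation}
Note that $\Phi^0(0)<0$.

If $\nu=2$, then $R_2^0\geq4-w$ gives $\Phi^0<0$ on $[1,2]$, so there is a zero in
$(0,1)$. This is impossible at $g=1$, where
$\Phi^0\leq\frac14+\frac1{12}-\frac12<0$ on $[0,1]$.

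If $\nu=3$, then $R_2^0(w)\geq6-w$ and $R_2^0(1)\leq5+\frac{36}{35\cdot11}<6$.
Hence, for $\frac32\leq w\leq4$,
\begin{equation}
\Phi^0(w)-\Phi^0(1)\leq-(w-1)^2+\frac{16}{15}\left(\frac w{6-w}-\frac16\right)<0,
\end{equation}
because the middle expression is negative at $w=\frac32$ and decreases on this
interval. A zero in $[\frac32,4]$ thus forces $\Phi^0(1)>0$. In either case
$\Phi^0\geq0$ somewhere in $(0,\frac32]$. This is impossible at $g=2$, where
$\Phi^0\leq w(\frac94-w)-\frac43<0$ on $[0,\frac32]$.

The existence of a nonreal eigenvalue is an open condition on $g$. Therefore
$\gamma_\nu<\nu-1$, the spectrum is real at $g=\gamma_\nu$, and $w_*$ exists.
$\square$

Reducing some of the couplings of a tridiagonal matrix can lower its critical
point. The next lemma gives a condition that will exclude this.

\begin{lemma}
\label{L2}
Let $g=\gamma_\nu$ in (\ref{phi}). If $\varphi_0<1$ and
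\begin{equation}
1-\varphi_m\leq(2m+1)(1-\varphi_0)\qquad(m\geq1),
\label{slow}
\end{equation}
then $\Phi(w_*)>0$.
\end{lemma}

{\it Proof.} Set $e=1-\varphi_0$ and $d_m=|R_m-R_m^0|$, evaluated at $w_*$. The
$d_m$ are bounded, and (\ref{phi}) gives
\begin{equation}
d_m\leq\gamma_\nu^2\beta_m\left[\frac{(2m+1)e}{\varepsilon_{m+1}-w_*}
+\frac{d_{m+1}}{(\varepsilon_{m+1}-w_*)^2}\right].
\end{equation}
By Lemma~\ref{L1}, for $m\geq2$ the right side is at most
$\frac35e+\frac1{100}d_{m+1}$. Taking the supremum over $m\geq2$ gives
$d_2\leq e$. The inequality for $m=1$ now yields
\begin{equation}
\Phi(w_*)-\Phi^0(w_*)\geq\gamma_\nu^2e\left[\beta_0-\beta_1w_*
\left(\frac3{\varepsilon_2-w_*}+\frac1{(\varepsilon_2-w_*)^2}\right)\right].
\end{equation}
The bracket is at least $\frac12-\frac5{18}$ for $\nu=2$ and at least
$\frac13-\frac{116}{405}$ for $\nu=3$. Both numbers are positive. $\square$

\subsection{Separation of variables}

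Write $u=\sum_jU_j$, where $U_j$ is the part of (\ref{off}) that changes $l_j$.
For real $z$ consider the matrix
\begin{equation}
\hat p(z)=\prod_{m}(z-l_m^2)-ig\sum_j\prod_{m\neq j}(z-l_m^2)\,U_j.
\label{phat}
\end{equation}
The coefficient of $-z^{k-1}$ in $\hat p(z)$ is $H=K+igu$. Since $U_j$ is real,
symmetric, and odd under $\cP$, and since it commutes with $l_m$ for $m\neq j$, we
have $\cP\hat p(z)\cP=\hat p(z)^\dagger$.

Let $\zeta_1>\cdots>\zeta_k$ be real numbers such that $\zeta_m>l^2$ for $m<j$ and
$\zeta_m<l^2$ for $m>j$, whenever $l\in I_j$. Define $p(z)=\prod_m(z-\zeta_m)$ and
\begin{equation}
\omega_j(l)=\prod_{m\neq j}|l^2-\zeta_m|,\qquad
b_j(x)=\frac{a(x)}{\sqrt{\omega_j(x-\half)\,\omega_j(x+\half)}}.
\end{equation}
Suppose that for each $j$ a function $q_j$ on $I_j$ satisfies
\begin{equation}
(l^2-\zeta_j)q_j(l)+ig\left[b_j(l+\half)q_j(l+1)+b_j(l-\half)q_j(l-1)\right]=0,
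\label{sep}
\end{equation}
where terms that leave $I_j$ are omitted. Form the product
\begin{equation}
\psi(\bl)=\sqrt{\Delta(\bl)}\,\prod_j\frac{q_j(l_j)}{\sqrt{\omega_j(l_j)}},\qquad
\Delta(\bl)=\prod_{j<m}(l_j^2-l_m^2).
\label{psi}
\end{equation}
We have $\Delta(\bl\pm{\bf1}_j)/\Delta(\bl)=D_j(\bl\pm{\bf1}_j)/D_j(\bl)$ and
$(l_j^2-\zeta_j)\omega_j(l_j)=(-1)^{j-1}p(l_j^2)$. Thus (\ref{off}) and
(\ref{sep}) give $igU_j\psi=-p(l_j^2)\psi/D_j(\bl)$. We substitute this in
(\ref{phat}) and use the interpolation formula
\begin{equation}
p(z)=\prod_m(z-l_m^2)+\sum_j\frac{p(l_j^2)}{D_j(\bl)}\prod_{m\neq j}(z-l_m^2).
\end{equation}
The result is
\begin{equation}
\hat p(z)\psi=p(z)\psi,\qquad H\psi=(\zeta_1+\cdots+\zeta_k)\psi.
\label{joint}
\end{equation}
Our task is therefore to find enough real solutions $\zeta$ of the $k$ coupled
problems (\ref{sep}).

\subsection{Bounds on the couplings}

Fix a label $\bl$. We seek $\zeta$ in a box $B_1\times\cdots\times B_k$, where
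\begin{equation}
B_j=\left[(l_j-{\textstyle\frac16})^2,\ (l_j+{\textstyle\frac16})^2\right],
\label{box}
\end{equation}
with two exceptions. If $I_k=\{l_0\}$, we hold $\zeta_k=l_0^2$ fixed. If $I_k$
contains the lowest link, we take
\begin{equation}
B_k=[l_0^2-1,\ l_0^2+w_*]\ \ {\rm for}\ l_k=l_0,\qquad
B_k=[l_0^2+w_*,\ (l_0+{\textstyle\frac76})^2]\ \ {\rm for}\ l_k=l_0+1.
\end{equation}
Every $\zeta$ in the box has the ordering required above, and different values
of $l_j$ give intervals with disjoint interiors.

Let $W(x,\zeta)=[\zeta-(x-\half)^2][\zeta-(x+\half)^2]$. From (\ref{adef}) we get
$b_j(x)^2=\beta(x)f_j(x)$, where
\begin{equation}
f_j(x)=\prod_{m=1}^{j-1}\frac{(s_m^2-x^2)(t_m^2-x^2)}{W(x,\zeta_m)}\;
\prod_{m=j}^{k-1}\frac{(x^2-s_m^2)(x^2-t_m^2)}{W(x,\zeta_{m+1})}.
\label{f}
\end{equation}

\begin{lemma}
\label{L3}
Let $\zeta$ lie in the box.

(i) At the midpoint $x$ of any link of $I_j$, every factor in (\ref{f}) lies in
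$(0,1]$.

(ii) Suppose that $k\geq2$ and $I_k=\{l_0,\ldots,l_0+M\}$ with $M\geq1$. Put
$\varphi_m=f_k(l_0+\half+m)$ for $m<M$ and $\varphi_m=0$ for $m\geq M$. Then
$\varphi_0<1$ and (\ref{slow}) holds.
\end{lemma}

{\it Proof.} (i) Consider first a factor with $m\geq j$. Put $s=\min(s_m,t_m)$ and
$X=x^2-s^2\geq2s+1$. The numerator is positive and at most $X^2$. If $s=\half$,
then $\zeta_{m+1}=0$ and $W=X^2$. Otherwise $s\geq1$ and $\zeta_{m+1}\leq y^2$ with
$y=s-\frac13$. Since $W$ decreases with $\zeta$ in this range,
\begin{equation}
W(x,\zeta_{m+1})\geq W(x,y^2)=(X+c)^2-y^2,\qquad
c=s^2-y^2-{\textstyle\frac14}\geq{\textstyle\frac{11}{36}}s.
\end{equation}
Here $2cX>s^2>y^2$, so $W>X^2$.

Now let $m<j$, let $s$ be either $s_m$ or $t_m$, and put
$\delta=\sqrt{\zeta_m}-s\geq\frac13$. Then $s\pm x\geq1$ and
\begin{equation}
\frac{s^2-x^2}{\sqrt{W(x,\zeta_m)}}=h(s-x)\,h(s+x),\qquad
h(v)=\frac v{\sqrt{(v+\delta)^2-\frac14}}.
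\end{equation}
For $v\geq1$, the function $h^{-2}=1+2\delta/v+(\delta^2-\frac14)/v^2$ is
decreasing and is at least $1+1/(2v)$. Thus $h$ is increasing and
\begin{equation}
h(v)^2\leq2v/(2v+1)<1.
\label{hb}
\end{equation}

(ii) Equation (\ref{hb}) gives $\varphi_0<1$. We need the following product rule.
If $A_\mu,A'_\mu\in[0,1]$, $c\geq1$, and $1-A'_\mu\leq c(1-A_\mu)$ for all $\mu$,
then
\begin{equation}
1-\prod_\mu A'_\mu\leq c\Big(1-\prod_\mu A_\mu\Big).
\label{prod}
\end{equation}
Indeed, $\chi(y)=\prod_\mu\max\{0,1-y(1-A_\mu)\}$ is a product of nonnegative,
nonincreasing convex functions and so is convex. Hence
$\prod_\mu A'_\mu\geq\chi(c)\geq1+c[\chi(1)-1]$.

Put $x_0=l_0+\half$, and let $m<M$. The factors $h(s+x)$ do not decrease when $x$
goes from $x_0$ to $x_0+m$. For the factors $h(s-x)$, write $h(v)=v/[v+\kappa(v)]$,
where $\kappa(v)=\sqrt{(v+\delta)^2-\frac14}-v$ is positive and increasing. With
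$v=s-x_0\geq m+1$ we have
\begin{equation}
1-h(v-m)\leq\frac{\kappa(v)}{v-m+\kappa(v)}\leq(m+1)[1-h(v)].
\end{equation}
Now (\ref{prod}) gives (\ref{slow}) for $m<M$.

For $m\geq M$ it suffices to show that $\varphi_0\leq2M/(2M+1)$. Take
$s=\min(s_{k-1},t_{k-1})$, so that $s-x_0=M$. If $s_{k-1}=t_{k-1}$, then
$\varphi_0\leq h(M)^2$ and (\ref{hb}) applies. If not, then $\delta\geq\frac43$, so
$\kappa(M)\geq1$ and $\varphi_0\leq h(M)\leq M/(M+1)$. $\square$

\subsection{Real eigenvalues}

Let $g$ satisfy (\ref{range}), with $|g|<\gamma_3$ if $n=3$. We first check that
\begin{equation}
|g|\leq\sqrt2\,l\quad\hbox{on every link $(l,l+1)$ other than the lowest.}
\label{gl}
\end{equation}
If $|g|\leq\gamma_\nu$, this follows from $\gamma_\nu<\nu-1$ and $l\geq\nu/2$. If
$|g|>\gamma_\nu$, then (\ref{range}) and Lemma~\ref{L1} imply $r\leq k-2$. The sets
$I_j$ with $j\geq r+2$ are then single points. So the lowest link does not occur,
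every link has $l\geq n/2-r-1$, and (\ref{gl}) holds again.

On these links, Lemma~\ref{L3}(i) gives, for both $z=(l+\frac16)^2$ and
$z=(l+\frac56)^2$,
\begin{equation}
g^2b_j(l+\half)^2\leq{\textstyle\frac8{15}}l^2<{\textstyle\frac59}l^2
<(z-l^2)\left[(l+1)^2-z\right].
\label{gap}
\end{equation}

For each $j$, define continued fractions on $I_j$ by
\begin{equation}
R(l)=l^2-\zeta_j+\frac{g^2b_j(l+\half)^2}{R(l+1)},\qquad
L(l)=\zeta_j-l^2+\frac{g^2b_j(l-\half)^2}{L(l-1)},
\end{equation}
where again terms that leave $I_j$ are omitted. On the box we have
$R(l)\geq l^2-\zeta_j>0$ for $l>l_j$, and $L(l)\geq\zeta_j-l^2>0$ for $l<l_j$. The
one infinite fraction converges uniformly, because $b_1$ is bounded and
$l^2\to\infty$. Hence the function
\begin{equation}
F_j(\zeta)=L(l_j)-\frac{g^2b_j(l_j+\half)^2}{R(l_j+1)}
=\frac{g^2b_j(l_j-\half)^2}{L(l_j-1)}-R(l_j)
\label{F}
\end{equation}
is continuous on the box. If $F_j(\zeta)=0$, then (\ref{sep}) is solved by
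$q_j(l_j)=1$ together with
\begin{eqnarray}
q_j(l+1)&=&-ig\,b_j(l+\half)\,q_j(l)/R(l+1)\qquad(l\geq l_j),\nonumber\\
q_j(l-1)&=&ig\,b_j(l-\half)\,q_j(l)/L(l-1)\qquad\ \ (l\leq l_j).
\label{q}
\end{eqnarray}

We claim that $F_j>0$ when $\zeta_j$ is the upper endpoint of $B_j$, and that
$F_j<0$ when it is the lower endpoint. If $I_j$ has no link on the side in
question, this is immediate from (\ref{F}). If it has a link other than the
lowest, use (\ref{gap}) in the first form of (\ref{F}) at the upper endpoint and in
the second form at the lower endpoint.

There remains the endpoint $\zeta_k=l_0^2+w_*$ on the lowest link, where
$|g|\leq\gamma_\nu$. In a block that contains this link,
$\beta(l_0+\half+m)=\beta_m$ and $(l_0+m)^2-l_0^2=\varepsilon_m$. Hence
$R(l_0+m)$ is the fraction $R_m$ of (\ref{phi}), evaluated at coupling $\gamma_\nu$
with
\begin{equation}
\varphi_m=(g/\gamma_\nu)^2f_k(l_0+\half+m),
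\end{equation}
and with $\varphi_m=0$ beyond the last link. These numbers satisfy the hypotheses
of Lemma~\ref{L2}. For $n\geq4$ this follows from Lemma~\ref{L3}(ii) and
(\ref{prod}). For $n=3$ it holds because $f_1=1$ and $|g|<\gamma_3$. Therefore
$F_k=\Phi(w_*)/R_1>0$ if $l_k=l_0$, and $F_k=-\Phi(w_*)/w_*<0$ if $l_k=l_0+1$. The
claim is proved.

The Poincar\'e-Miranda theorem \cite{Mir} states that continuous functions with
these signs on opposite faces of a box have a common zero. Since the signs are
strict, the zero is interior. (If $\zeta_k$ is held fixed, the $k$th equation
(\ref{sep}) holds trivially and we use the remaining variables.) Thus each label
$\bl$ gives a solution $\psi_\bl$ of (\ref{joint}), with a real polynomial $p_\bl$
and a real energy $E_\bl$. Different labels give different polynomials, even when
their energies coincide.

\subsection{Completeness and the $\cC$ operator}
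\label{cop}

Normalize $\psi_\bl$ so that its component along $e_\bl$ is $1$. We show that
\begin{equation}
\|\psi_\bl-e_\bl\|=O(1/l_1),
\label{close}
\end{equation}
where all implied constants depend on $n$, $\sigma$, and $g$, but not on $\tau$ or
$\bl$.

The labels $l_j$, $t_j$ and the numbers $\zeta_j$ with $j\geq2$ are bounded in terms
of $s_1$. The differences that appear in $\Delta$ and $\omega_j$ are at least
$\half$. Hence, for all labels $\bl'$, the ratios $\Delta(\bl')/\omega_1(l_1')$ and
$\omega_j(l_j)/\omega_j(l_j')$, $j\geq2$, lie between two positive constants. By
(\ref{psi}), it is enough to estimate the $q_j$.

For $l\neq l_1$ we have $|l^2-\zeta_1|\geq c\,|l-l_1|\,l_1$ with a constant $c>0$.
So (\ref{q}) gives $|q_1(l_1\pm m)|\leq(c'/l_1)^m/m!$ for another constant $c'$. For
$j\geq2$, the factor $m=1$ in (\ref{f}) is $O(t_1^2/l_1^4)=O(l_1^{-2})$. Therefore
$b_j=O(1/l_1)$, and $q_j(l)=O(1/l_1)$ for $l\neq l_j$. This proves (\ref{close}). It
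also shows that the components of $\psi_\bl$ decay faster than any power, so that
$\psi_\bl$ lies in the domain of $H$.

We now use the argument of Bari's theorem \cite{GK}. In each block define
$Se_\bl=\psi_\bl$. Only $O(1)$ labels share a given $l_1$, so the Hilbert-Schmidt
norm satisfies
\begin{equation}
\|S-1\|_{\rm HS}^2=O\Big(\sum_{l\in I_1}l^{-2}\Big)=O\Big(\frac1{1+|\tau_1|}\Big).
\label{HS}
\end{equation}
Suppose that $\sum_\bl c_\bl\psi_\bl=0$ with $\sum_\bl|c_\bl|^2<\infty$. Applying the
spectral projection of $H$ at one eigenvalue leaves a finite relation, because
$E_\bl\to\infty$. The vectors in this relation are eigenvectors of $\hat p(z)$ with
distinct eigenvalues for generic $z$, so their coefficients vanish. Thus $S$ is
injective. Since $S-1$ is compact, $S$ is invertible.

Only finitely many blocks have $|\tau_1|$ below a given bound. By (\ref{HS}), the
norms of $S$ and $S^{-1}$ are therefore bounded uniformly over all blocks, and on
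the whole Hilbert space
\begin{equation}
H=S\,{\rm diag}(E_\bl)\,S^{-1}.
\end{equation}
This proves similarity to a self-adjoint operator and the reality of the entire
spectrum. For $n=3$, reality at $|g|=\gamma_3$ follows by continuity.

From $\cP\hat p(z)\cP=\hat p(z)^\dagger$ and the rapid decay of the eigenvectors we
get
\begin{equation}
[p_\bl(z)-p_{\bl'}(z)]\,\langle\cP\psi_\bl,\psi_{\bl'}\rangle=0.
\end{equation}
Hence $S^\dagger\cP S={\rm diag}(\eta_\bl)$, where
$\eta_\bl=\langle\cP\psi_\bl,\psi_\bl\rangle$ is real. This operator has a bounded
inverse, so the $\eta_\bl$ are bounded away from $0$. In each block we define
\begin{equation}
\cC=S\,{\rm diag}({\rm sgn}\,\eta_\bl)\,S^{-1}
=\sum_\bl\frac{|\psi_\bl\rangle\langle\cP\psi_\bl|}{|\eta_\bl|}.
\label{C}
\end{equation}
This is the series of Ref.~\cite{BBJ}, with terms given by (\ref{psi}) and
(\ref{q}). It converges strongly and defines a bounded operator on the whole
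space. Clearly $\cC^2=1$ and $[\cC,H]=0$. Also,
$\cP\cC=(S^{-1})^\dagger{\rm diag}(|\eta_\bl|)S^{-1}$ is positive with a bounded
inverse, and $\cP\cC H=H^\dagger\cP\cC$.

It remains to consider $\cT$. Fields of admissible spin are complexified real
tensor fields, and $\cT$ is complex conjugation. It maps $\lambda$ and $\tau$ to
their duals. At most, this reverses the sign of $l_k$ for even $n$, or the sign of
$t_k$ for odd $n$. The first operation is $\pm1$ on each block. The second does
not change (\ref{off}), and we use the same $\psi_\bl$ for both signs of $t_k$. By
Schur's lemma, $\cT(e_\bl\otimes v)=e_\bl\otimes\theta_\bl v$ for $v\in V_\tau$, where
the antiunitary maps $\theta_\bl$ differ only by phases. Since $\cT$ commutes with
$u$ and the entries (\ref{off}) are positive, $\theta_\bl=\theta$ is independent of
$\bl$. By (\ref{q}), the components of $\psi_\bl$ are alternately real and
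imaginary. So $\cPT(\psi_\bl\otimes v)=\pm\psi_\bl\otimes\theta v$, and
$[\cC,\cPT]=0$. Part (b) of the theorem is proved.

\subsection{Fermionic and chiral representations}
\label{ferm}

Now let $\sigma$ be fermionic or chiral, and fix $g\neq0$. Take
$\tau=(N,\sigma_2,\sigma_3,\ldots)$, where $N\in\sigma_1+\mathbb Z$ is large. The sets
$I_j$ with $j\geq2$ do not depend on $N$. If $n$ is even, then $l_k$ is a half odd
integer, and we restrict to vectors that are even under $l_k\to-l_k$. The entry
(\ref{off}) that joins $l_k=-\half$ to $l_k=\half$ then becomes a diagonal entry.

In all cases $K$ has a simple lowest eigenvalue $K_{\min}$. Its eigenvector $e$ has
$l_1=t_1+\half$, so that $l_1^2-\frac14=t_1(t_1+1)$. From (\ref{diag}) for odd $n$,
and from (\ref{off}) with $a(0)=\half\prod_{m<k}s_mt_m$ for even $n$, we find
\begin{equation}
\mu=\langle e,ue\rangle=\frac c{t_1+1},
\end{equation}
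where $c\neq0$ is independent of $N$.

Put $K_0=K-K_{\min}$ and $G=(K_0+1)^{-1/2}$. The states with $l_1=t_1+\half$ span a
space whose dimension is independent of $N$. By (\ref{off})--(\ref{diag}), the
entries of $u$ within this space are $O(N^{-1})$, and those that join it to the
states with $l_1=t_1+\frac32$ are $O(N^{-1/2})$. On its orthogonal complement
$K_0\geq2t_1$, so there $G=O(N^{-1/2})$. Since $\|u\|\leq1$, it follows that
\begin{equation}
\|GuG\|=O(N^{-1}).
\label{small}
\end{equation}

Let $Q$ project onto the complement of $e$, where $K_0\geq1$. For large $N$ and
$|E|\leq\half$, (\ref{small}) shows that $Q(K_0+igu-E)Q$ has an inverse on the range
of $Q$ of the form $GY(E)G$, with $Y(E)$ analytic and uniformly bounded.
Eliminating the components orthogonal to $e$, we see that $E$ is an eigenvalue of
$K_0+igu$ if and only if
\begin{equation}
E=ig\mu+g^2\langle GQue,Y(E)GQue\rangle.
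\end{equation}
By (\ref{small}) the last term is $O(N^{-2})$. Rouch\'e's theorem then gives an
eigenvalue of $H$ equal to
\begin{equation}
K_{\min}+\frac{igc}{t_1+1}+O(N^{-2}).
\end{equation}
It is nonreal for all large $N$, and its real part tends to infinity. This proves
part (a).

\subsection{Large coupling and large spin}
\label{large}

We first show that each block with admissible $\sigma$, including the E2 block,
has a nonreal eigenvalue for all large $g$. We use the fact that a negative
partition function signals broken $\cPT$ symmetry (compare Ref.~\cite{MO}). Put
$\alpha=3/g$ and $Z={\rm Tr}\,e^{-\alpha K}$. The Dyson series is
\begin{equation}
{\rm Tr}\,e^{-\alpha H}=\sum_{m=0}^\infty(-3i)^m\int dy\,
{\rm Tr}\left(e^{-y_0\alpha K}u\,e^{-y_1\alpha K}\cdots u\,e^{-y_m\alpha K}\right),
\end{equation}
where the integral is over the simplex $y_j\geq0$, $\sum_jy_j=1$, of volume $1/m!$.
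By H\"older's inequality the integrand is at most $Z$ in absolute value. We may
therefore divide by $Z$ and let $\alpha\to0$ term by term.

For fixed $m$, the integrand is a sum over closed walks of $m$ steps on the labels.
As $\alpha\to0$, its weight concentrates where $|l_1|$ is of order $\alpha^{-1/2}$.
There $\alpha K$ varies by $o(1)$ along a walk, and the entries (\ref{off}) tend to
$\half$ for $j=1$ and to $0$ for $j\geq2$. So the integrand divided by $Z$ tends to
$2^{-m}\binom m{m/2}$ for even $m$ and to $0$ for odd $m$. Consequently,
\begin{equation}
\lim_{g\to\infty}\frac{{\rm Tr}\,e^{-\alpha H}}Z
=\sum_{m=0}^\infty\frac{(-9/4)^m}{(m!)^2}<0.
\end{equation}
(This is the Bessel function of order zero at $3$. The partial sum through $m=4$
is negative, and so is the remainder.) By Lidskii's theorem \cite{GK}, the trace
equals $\sum e^{-\alpha E}$ over the eigenvalues, which would be positive for a real
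spectrum. Together with part (a), this proves the first assertion of (d).

Next consider a sequence of admissible spins
$\sigma=(\sigma_1,\ldots,\sigma_\rho,\sigma')$, where $1\leq\rho\leq k-1$,
$\sigma_\rho\to\infty$, and the remaining entries $\sigma'$ are fixed. Take the
block $\tau=\sigma$, and put $K_0=K-\sum_{j\leq\rho}(s_j+\half)^2\geq0$. We compare it
with the block of E$(n-2\rho)$ that has $\sigma'$ for both of its labels.

If $l_j>s_j+\half$ for some $j\leq\rho$, then $K_0\geq2s_\rho\to\infty$. The other
states are labeled by $(l_{\rho+1},\ldots,l_k)$. These are the labels of the
E$(n-2\rho)$ block, cut off at $|l_{\rho+1}|<s_\rho$, and on them $K_0$ equals the
operator $K$ of that block. The squared entries (\ref{off}) of the two blocks differ
by the factor
\begin{equation}
\prod_{j\leq\rho}\frac{(s_j^2-x^2)^2}{W\left(x,(s_j+\half)^2\right)},
\end{equation}
which tends to $1$ for fixed $x$.

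Let $\Gamma=(K_0+2|g|+1)^{-1}$. The series
\begin{equation}
(K_0+igu+2|g|+1)^{-1}=\sum_{m=0}^\infty\Gamma(-igu\Gamma)^m
\end{equation}
converges uniformly along the sequence. Restricting each $\Gamma$ to
$K_0\leq\Lambda$ changes the sum by $O(1/\Lambda)$, also uniformly. For large
$\sigma_\rho$, what remains is a matrix of fixed finite size whose entries converge.
After embedding all the blocks in one Hilbert space, we conclude that these
resolvents converge in norm to that of the E$(n-2\rho)$ block. Isolated
eigenvalues are stable under such convergence. So if the limiting block has a
nonreal eigenvalue at some $g>0$, then
\begin{equation}
\limsup g_c(n,\sigma)\leq g.
\label{limsup}
\end{equation}

For $\rho=k-1$ the limiting block contains the operator that defines
$\gamma_\nu$, so $g$ in (\ref{limsup}) can be taken arbitrarily close to
$\gamma_\nu$. For $n=3$ that operator is itself a block. Combined with (b), this
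proves (c).

Finally, suppose that $g_c(n,\sigma)\to\infty$ along some sequence of spins, which
by (a) we may take to be admissible. Pass to a subsequence on which each entry is
either constant or tends to infinity. Not all entries are constant, because each
$g_c$ is finite. The limiting block has nonreal eigenvalues at large $g$, so
(\ref{limsup}) gives a contradiction. This completes the proof of (d) and of the
theorem.

\section{Concluding remarks}
\label{s3}

The distinction between bosons and fermions observed for E2 persists in every even
dimension. In odd dimensions it is replaced by the distinction between nonchiral
and chiral spins. For example, the E3 Hamiltonian has no unbroken region for any
nonzero helicity, even an integer one. Wherever an unbroken region exists, it is
followed at large coupling by a broken one. This answers the first question of
Ref.~\cite{BK}.

Equation (\ref{C}) answers the second question in the range (\ref{range}), and it
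shows that the time evolution there is unitary in a norm equivalent to the
original one. The accidental degeneracies in odd dimensions are harmless because
the coefficients of $\hat p(z)$ distinguish the levels that $H$ alone does not.

The critical values of E2 and E3 turn out to govern all the higher algebras. For a
scalar particle, (\ref{range}) shows that the unbroken region grows without bound
as $n$ increases. Yet in any dimension, a sufficiently large spin brings the
critical coupling as close as we please to $\gamma_2$ or $\gamma_3$, and no
admissible spin brings it lower.

Three questions remain open. First, we have not excluded that the spectrum becomes
real again somewhere between $g_c(n,\sigma)$ and the large couplings of part (d).
Second, for an individual spin we have constructed $\cC$ in the range
(\ref{range}), which may stop short of $g_c(n,\sigma)$. Third, we do not expect the
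bound $(n-2r-2)/\sqrt2$ to be sharp. The limit in Sec.~\ref{large} suggests that the
optimal bound for spins with $r$ nonzero entries is the critical coupling of the
spinless E$(n-2r)$ model. Our theorem establishes this for $r=k-1$.

\end{document}
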